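# Line shape of the sloshing mode of a Fermi gas in an elongated anharmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The damping of the transverse sloshing mode in an anharmonic trap has been computed with truncated moment expansions, simulations and perturbation theory. We solve the linearized Boltzmann equation, with mean field and full collision term, to all orders in the moments in the limit of a weakly anharmonic, very elongated trap. The mode is then a continuum whose shape is fixed by the equation of state. Its width is of first order in the anharmonicity and independent of the cross section, and no finite set of moments reproduces the resulting decay. For finite elongation we derive an equation of string type, which also applies to the superfluid. At zero temperature it is solved by spheroidal functions. It predicts an intrinsic beat and a trap geometry in which the beat disappears. We also give a closed lower bound on the second-order damping that dominates at high temperature.

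## I. INTRODUCTION

Precision measurements of collective modes in Fermi gases use the sloshing mode as a frequency standard [1,2]. In a harmonic trap, the Kohn theorem guarantees that this mode is a single sharp line at the trap frequency [3]. The Gaussian profile of an optical trap breaks the theorem, and the mode is shifted and damped.

The mean shift was obtained in Refs. [2,4]. Pantel, Davesne, Chiacchiera and Urban [5] computed both shift and damping from the Boltzmann equation with in-medium effects, using phase-space moments up to third order. They attributed the damping to the coupling to a radial dipole mode and a bending mode. They also pointed out that the middle of the cloud should oscillate more slowly than its ends. Anharmonic traps have been treated in numerical solutions of the Boltzmann equation [6,7]. Iqbal, Levchenko and Khodas [8] found a hydrodynamic damping rate quadratic in the anharmonicity for a fluid confined in one direction. Memory-matrix methods were applied to related problems in Refs. [9,10]. In Ref. [9], dephasing of first order in the perturbation appears in the ballistic regime.

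Truncated and perturbative treatments meet a difficulty in elongated traps. The Kohn mode is the lowest member of a band of bending modes, whose spacing is only of order $\omega_z^2/\omega_\perp$ [11]. In the experiment of Ref. [2], $(\omega_z/\omega_\perp)^2=5.6\times10^{-4}$, while the relative anharmonic shift is of order $10^{-2}$. A weak anharmonicity can therefore mix many bending modes. Collisions cannot prevent this, since they do not damp the rigid motion of a slice of the cloud.

Our aim is to treat the whole band. The main result is the line shape, Eqs. (9) and (10), which we prove as a limit of the Boltzmann equation. Its extension to finite elongation and to superfluids, Eq. (20), is derived by a gradient expansion whose convergence we do not prove.

Sections II and III introduce the kinetic equation and the trap. The line shape is derived in Sec. IV, and the coupling between slices in Sec. V. Section VI deals with the damping inside a slice, and Sec. VII contains our conclusions.

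We set $\hbar=k_B=m=1$, and in intermediate steps also $\omega_\perp=1$.

## II. FORMALISM

### A. Linearized Boltzmann equation

We use the model of Refs. [5,12]: a balanced two-component gas of $N$ atoms with total density $n$, a mean field $U(n,T)$, and an in-medium cross section. The equilibrium distribution $f$ is the Fermi function of $E=p^2/2+V+U_{eq}$, with chemical potential $\mu_0$ and temperature $T=1/\beta$. We define

$$
w=\frac{2\beta f(1-f)}{(2\pi)^3},\qquad \nu=\int d^3p\,w,\qquad F_0=\nu\,\frac{\partial U}{\partial n}.
$$

We write the perturbation as $\delta f=\beta f(1-f)(\Psi-\delta U)$, with $\delta U=(\partial U/\partial n)\,\delta n$. Eliminating $\delta U$ gives

$$
\delta f=\beta f(1-f)M\Psi,\qquad M\Psi=\Psi-\frac{F_0}{1+F_0}\,\frac1\nu\int d^3p\,w\Psi . \tag{1}
$$

The linearized Boltzmann equation becomes

$$
M\partial_t\Psi+\mathcal T\Psi+I\Psi=0, \tag{2}
$$

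where $\mathcal T\Psi=\{\Psi,E\}$ and $I$ is the linearized collision operator. In equilibrium,

$$
\frac{\partial n}{\partial\mu}=\frac{\nu}{1+F_0},\qquad \nabla(V+U_{eq})=M\nabla V. \tag{3}
$$

Let $\lambda=\omega_z/\omega_\perp$, $\zeta=\lambda z$ and $r^2=x^2+y^2$. We use the scalar products

$$
\langle A|B\rangle=\int d\zeta\,d^2r\,d^3p\;wA^*B,\qquad (A|B)=\langle A|MB\rangle .
$$

A subscript $z$ means that the axial integration is omitted. The operator $\mathcal T$ is anti-Hermitian with respect to $\langle\cdot|\cdot\rangle$. The form $D[\Psi]=\langle\Psi|I\Psi\rangle$ is an integral of $|\Psi+\Psi_1-\Psi'-\Psi_1'|^2$ over all collisions with a positive weight. Hence

$$
\frac{d}{dt}(\Psi|\Psi)=-2D[\Psi]. \tag{4}
$$

A kick with velocity $v_0$ along $x$ corresponds to $\Psi(0)=v_0p_x$.

### B. Assumptions

We assume that the equilibrium depends smoothly on the local chemical potential, that $U_{eq}$ and $F_0$ are bounded, and that $1+F_0$ is bounded below by a positive constant. The collision kernel is positive and continuous in the local chemical potential, and $I$ is bounded.

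We also assume that the local shear viscosity has a finite maximum $\eta_{\max}$. By the variational definition of the viscosity, this means that at every point

$$
\Big|\int d^3p\,w\,p_xp_z\Psi\Big|^2\le\eta_{\max}\int d^3p\,w\,\Psi^*I\Psi . \tag{5}
$$

This is compatible with the dilute edge of the cloud, where the viscosity tends to a density-independent value. We make no relaxation-time approximation, and the collision rate may have any ratio to $\omega_\perp$.

## III. TRAP POTENTIAL AND AXIAL PROFILES

Consider a focused-beam trap of depth $V_0$ with additional magnetic confinement, so that $\omega_z^2=\omega_{z,opt}^2+\omega_{z,mag}^2$. Let

$$
\epsilon=1/V_0,\qquad s=\omega_{z,opt}^2/\omega_z^2,\qquad V_z=\omega_z^2z^2/2 .
$$

Expanding the potential given in Ref. [5] to first order in $\epsilon$, we find

$$
V=\frac{r^2}{2}+V_z+\epsilon W,\qquad W=-\frac{r^4}{8}-sV_zr^2-s^2V_z^2 . \tag{6}
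$$

The calculations of Ref. [5] correspond to $s=0$.

As in that work, higher-order terms must be chosen such that $V$ is confining. We allow any smooth, axially symmetric choice with three properties:

- $V\ge c_1(r^2+\zeta^2)-c_2$ with fixed positive constants;
- $(V-r^2/2-V_z)/\epsilon$ tends to $W$ locally, with its derivatives;
- these derivatives are polynomially bounded, uniformly in $\epsilon$.

In exact identities, $W$ stands for this full remainder.

The results involve the density and pressure integrated over a slice,

$$
n_1(z)=\int d^2r\,n,\qquad P_1(z)=\int d^2r\,P .
$$

They are needed only for the harmonic trap. From $\nabla P=-n\nabla V$ one obtains

$$
P_1'=-n_1V_z',\qquad \omega_\perp^2\,\overline{x^2}=P_1/n_1, \tag{7}
$$

where the bar denotes the equilibrium average over a slice. Moreover [13],

$$
n_1(z)=\frac{2\pi}{\omega_\perp^2}\,P(\mu_0-V_z,T). \tag{8}
$$

Both profiles thus follow from the equation of state, or from a measurement of $n_1$ alone.

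## IV. SLOSHING MODE TO ALL ORDERS IN THE MOMENTS

### A. Result

*Let $\epsilon\to0$ and $\lambda\to0$ at fixed $T>0$, $\mu_0$ and interaction, with $\lambda^2|\ln\lambda|/\epsilon\to0$. Then the solution of Eq. (2) after a kick satisfies*

$$
\langle x\rangle(t)=\frac{v_0}{\omega_\perp}\left[\int dz\,\frac{n_1(z)}{N}\,\sin\Omega(z)t+o(1)\right], \tag{9}
$$

*uniformly for $\epsilon t$ in any bounded interval, where*

$$
\Omega(z)=\omega_\perp\left[1-\frac1{V_0}\left(\frac{P_1(z)}{n_1(z)}+sV_z(z)\right)\right]. \tag{10}
$$

### B. Proof

We combine the conservation laws with a weak-compactness argument of the type used for hydrodynamic limits [14]. Set $v_0=1$, $b=x-ip_x$ and $\tilde\Psi=e^{it}\Psi$. Below, $C$ denotes constants independent of $\epsilon$ and $\lambda$. Equation (4) implies

$$
\langle\Psi|\Psi\rangle\le C,\qquad \int_0^\infty dt\,D[\Psi]\le C. \tag{11}
$$

**1. Conservation law.** Let $h(\zeta)$ be real and smooth, with $h'$ of compact support. The function $hb$ is a collision invariant. By Eq. (3),

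$$
\mathcal T(hb)=iM(hb+\epsilon h\,\partial_xW)+\lambda h'p_zb .
$$

Therefore, exactly,

$$
\frac{d}{dt}(hb|\tilde\Psi)=-i\epsilon\,(h\,\partial_xW|\tilde\Psi)+\lambda\langle h'p_zb|\tilde\Psi\rangle . \tag{12}
$$

**2. The axial term is negligible.** The function $g=h'xp_z$ is also a collision invariant, and $Mg=g$. We have

$$
\mathcal Tg=h'p_xp_z+\lambda k,\qquad k=h''xp_z^2-h'x\,\partial_\zeta(V+U_{eq}).
$$

Thus $\frac{d}{dt}\langle g|\tilde\Psi\rangle=i\langle g|\tilde\Psi\rangle+\langle\mathcal Tg|\tilde\Psi\rangle$. Since $h'p_zb=g-ih'p_xp_z$, it follows that

$$
\langle h'p_zb|\tilde\Psi\rangle=2i\langle h'p_xp_z|\tilde\Psi\rangle-i\frac{d}{dt}\langle g|\tilde\Psi\rangle+i\lambda\langle k|\tilde\Psi\rangle . \tag{13}
$$

We split the first term on the right at $r=R$. For $r<R$ we use Eq. (5), and for $r>R$ the Gaussian decay of $w$. The Cauchy–Schwarz inequality gives, for some $\kappa>0$,

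$$
|\langle h'p_xp_z|\tilde\Psi\rangle|\le CR\,D[\Psi]^{1/2}+Ce^{-\kappa R^2}.
$$

Choose $e^{-\kappa R^2}=\lambda$ and use Eq. (11). The time integral of the last term of Eq. (12) is then bounded by

$$
C\left[(\lambda^2|\ln\lambda|\,t)^{1/2}+\lambda^2t+\lambda\right]. \tag{14}
$$

This tends to zero for $t=O(1/\epsilon)$.

**3. Each slice moves rigidly.** Regard $\tilde\Psi$ as a function of the slow time $\theta=\epsilon t$ on a bounded interval. By Eq. (11), a subsequence of $\sqrt w\,\tilde\Psi$ converges weakly in $L^2$. We write the limit as $\sqrt w\,\Psi_0$, with $w$ now evaluated at $\epsilon=0$.

Equation (11) also gives $\int d\theta\,D[\Psi]\le C\epsilon$. By weak lower semicontinuity, $D[\Psi_0]=0$. Hence $\Psi_0$ is a collision invariant [15]:

$$
\Psi_0=A+\mathbf B\cdot\mathbf p+Gp^2/2,
$$

with coefficients depending on $x,y,\zeta$ and $\theta$.

Now test Eq. (2) with a smooth function $\phi$ of compact support. The collision term drops out in the limit, because $|\langle\phi|I\Psi\rangle|^2\le D[\phi]D[\Psi]$. So do the terms carrying a factor $\epsilon$ or $\lambda$. In the sense of distributions, there remains

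$$
(\mathcal T_\perp-iM)\Psi_0=0, \tag{15}
$$

where $\mathcal T_\perp$ is the transverse part of $\mathcal T$ in the harmonic trap.

We compare powers of $\mathbf p$ in Eq. (15), as in Boltzmann's classification of undamped solutions (see Ref. [16]). The operator $M$ changes only the term independent of $\mathbf p$. Like the initial condition, $\Psi_0$ is odd under $(x,p_x)\to-(x,p_x)$ and even under $(y,p_y)\to-(y,p_y)$.

- The cubic terms give $\nabla_\perp G=0$. Since $G$ is odd in $x$, it vanishes.
- The quadratic terms give $\nabla_\perp B_z=0$ and $\partial_iB_j+\partial_jB_i=0$ for $i,j\in\{x,y\}$. Thus $\mathbf B_\perp$ is a translation plus a rotation. The reflection symmetries leave only $B_x$, which is independent of $x$ and $y$.
- The linear terms give $\nabla_\perp A=i\mathbf B_\perp$. Since $A$ is odd in $x$, we get $A=iB_xx$.

Therefore $\Psi_0=\psi(\zeta,\theta)\,b$ for some function $\psi$.

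**4. Amplitude.** In the harmonic trap, $x\,\partial n/\partial\mu=-\partial_xn$. Integration by parts gives

$$
(b|b)_z=2n_1,\qquad (b|p_x)_z=in_1,\qquad (\partial_xW|b)_z=n_1\overline{\partial_x^2W}.
$$

We integrate Eq. (12) over time and pass to the limit, using Eq. (14). Since $h$ is arbitrary,

$$
\partial_\theta\psi=-\tfrac i2\,\overline{\partial_x^2W}\,\psi,\qquad \psi(\zeta,0)=\tfrac i2 .
$$

The solution is unique, so the whole family converges. By Eqs. (6) and (7), $\tfrac12\overline{\partial_x^2W}=-(P_1/n_1+sV_z)$.

Finally, $\langle x\rangle+i\langle p_x\rangle=(b|\Psi)/\int d\zeta\,n_1$. Equation (12) with $h=1$ shows that $(b|\tilde\Psi)$ has a bounded derivative with respect to $\theta$. Its convergence is therefore uniform. Taking the real part yields Eqs. (9) and (10). ∎

### C. Consequences

The strength function is proportional to $\int dz\,n_1\,\delta(\omega-\Omega(z))$. Its centroid is the averaged-curvature result of Refs. [2,4], with the misprint corrected in Ref. [5]. The mean field enters only through the density profile. The additional mean-field factor obtained in Ref. [5] with the first-order ansatz is absent from the exact limit.

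The root-mean-square width is

$$
\sigma=\frac{\omega_\perp}{V_0}\left[\operatorname{Var}\left(\frac{P_1}{n_1}+sV_z\right)\right]^{1/2}, \tag{16}
$$

where the variance is taken with the weight $n_1/N$. It is linear in $1/V_0$ and does not contain the cross section. For $s=0$ it vanishes only if $n_1$ is an exponential function of the local chemical potential, as in the classical ideal gas.

As an example, take $n\propto\mu^q$. This describes ideal and unitary Fermi gases at low temperature ($q=3/2$), and a condensate ($q=1$). Let $R_z$ be the axial Thomas–Fermi radius and $\xi=z/R_z$. Then

$$
n_1\propto(1-\xi^2)^{q+1},\qquad \frac{P_1}{n_1}=\frac{\mu_0(1-\xi^2)}{q+2},
$$

and $\Omega(z)=\Omega(0)+\Delta\,\xi^2$, with

$$
\Omega(0)=\omega_\perp\left[1-\frac{\mu_0}{(q+2)V_0}\right],\qquad \Delta=\frac{\omega_\perp\mu_0}{V_0}\left(\frac1{q+2}-s\right). \tag{17}
$$

The integral in Eq. (9) equals

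$$
\operatorname{Im}\left[e^{i\Omega(0)t}\,{}_1F_1\!\left(\tfrac12;q+\tfrac52;i\Delta t\right)\right].
$$

Its envelope falls off as $[\Gamma(q+\frac52)/\Gamma(q+2)]\,|\Delta t|^{-1/2}$. The decay is algebraic, and the line is not a Lorentzian.

A finite ansatz cannot reproduce this decay. Take $U=0$ and keep all moments up to order $2j+1$. The rigid motions $h(z)b$ with even $h$ then form a space of dimension $j+1$. In the limit considered here, the truncated equations replace $\Omega(z)$ by its Hermitian matrix in that space, and so give $j+1$ undamped lines. At third order there are two. This suggests an explanation for the double peak that Ref. [5] reports at low temperature without mean field.

## V. COUPLING BETWEEN THE SLICES

### A. String equation

When $\sigma$ is not large compared with $\omega_z^2/\omega_\perp$, the slices no longer move independently. The same is true at late times. We include their coupling through a gradient expansion along $z$, in the spirit of the one-dimensional reduction for axial modes [17].

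The derivation applies to any Galilean-invariant gas with short-range interactions, provided that a slice has no other undamped mode of the same symmetry at $\omega_\perp$. For the Boltzmann equation, this property was shown in step 3 above.

Particle and momentum conservation give

$$
\partial_t^2\delta n=\partial_i\partial_j\,\delta\Pi_{ij}+\nabla\cdot(\delta n\nabla V),
$$

where $\Pi_{ij}$ is the momentum flux. Define the displacement $u(z,t)$ of a slice by $n_1u=\int d^2r\,x\,\delta n$, and let $S=\int d^2r\,\delta\Pi_{xz}$. Multiplying by $x$ and integrating over the slice, we obtain the exact relation

$$
\begin{aligned}
n_1\partial_t^2u={}&-\int d^2r\,\delta n\,\partial_xV-2\partial_zS\\
&+\partial_z\left[\partial_z\!\int d^2r\,x\,\delta\Pi_{zz}+\int d^2r\,x\,\delta n\,\partial_zV\right].
\end{aligned}\tag{18}
$$

We evaluate each term at its lowest order in the gradients.

The first term on the right is that of a uniform cylinder. It equals $-n_1\Omega^2u$, where $\Omega(z)$ is the sloshing frequency of that cylinder. To first order in $\epsilon$, $\Omega$ is given by Eq. (10). It acquires an imaginary part at second order (Sec. VI).

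In the remaining terms we can neglect the anharmonicity. A rigid displacement has $\delta n=-u\,\partial_xn$ and $\delta\Pi_{zz}=-u\,\partial_xP$. By Eq. (7), the square bracket becomes

$$
\partial_z(P_1u)+n_1V_z'u=P_1\partial_zu .
$$

The stress $S$ vanishes for uniform $u$. Its linear response to $\partial_zu$ at frequency $\omega_\perp$ defines a complex viscosity $\eta_1(z)$ of the slice:

$$
S=-2\eta_1\,\partial_z\partial_tu . \tag{19}
$$

We arrive at

$$
n_1\left[\partial_t^2+\Omega^2(z)\right]u=\partial_z(P_1\partial_zu)+4\,\partial_z(\eta_1\partial_z\partial_tu), \tag{20}
$$

for components oscillating as $e^{-i\omega t}$ with $\omega\simeq\omega_\perp$. The cloud behaves like an elastically supported string with tension $P_1$. The equation requires $u$ to vary slowly on the scales of the radial size and the mean free path.

In kinetic theory, $\eta_1$ can be expressed through the collision operator. Insert $\Psi=e^{-it}[u(z)b+\Psi^{(1)}]$ into Eq. (2). At first order in the gradient,

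$$
K\Psi^{(1)}=-p_zb\,\partial_zu,\qquad K=\mathcal T_\perp+I-iM+0^+ .
$$

Since $K(xp_z)=-ib^*p_z$, we have $p_zb=iK(xp_z)-2ip_xp_z$. Therefore

$$
\Psi^{(1)}=\left[-ixp_z+2iK^{-1}p_xp_z\right]\partial_zu .
$$

The first term carries no shear stress. The second gives Eq. (19) with

$$
\eta_1=\langle p_xp_z|K^{-1}p_xp_z\rangle_z, \tag{21}
$$

where we assume that the limit denoted by $0^+$ exists.

As a check, take $U=0$ and a constant relaxation time $\tau$. Then $K(bp_z)=-ip_xp_z/\tau$, so that $\eta_1=\tau P_1$. In a harmonic trap, $u\propto z$ solves Eq. (20) with $\omega^2=\omega_\perp^2+\omega_z^2(1-4i\omega_\perp\tau)$. This is the elongated limit of the known scissors-mode dispersion relation [18].

### B. Frequency shift and damping rate

With $\tilde P=P_1-4i\omega_\perp\eta_1$, the eigenmodes of Eq. (20) satisfy

$$
\omega u=\Omega(z)u-\frac1{2\omega_\perp n_1}\,\partial_z(\tilde P\,\partial_zu). \tag{22}
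$$

This is a Bloch–Torrey equation, familiar from spin diffusion in an inhomogeneous field [19], with a complex diffusion coefficient. It has two simple limits.

If the spread of $\Omega$ is small compared with the spacing of the bending modes, we expand around $u=1$. Let $\Omega_{av}=\int dz\,n_1\Omega/N$ and

$$
Q(z)=\int_{-\infty}^zdz'\,n_1(\Omega-\Omega_{av}).
$$

Integrating Eq. (22) once gives $\partial_zu=2\omega_\perp Q/\tilde P$ at first order. Averaging Eq. (22) over the cloud and integrating by parts then yields

$$
\omega=\Omega_{av}-\frac{2\omega_\perp}{N}\int dz\,\frac{Q^2}{\tilde P}. \tag{23}
$$

This sums the contributions of all bending modes. There is a single line, with damping proportional to $1/V_0^2$.

In the opposite limit, suppose that $\Omega$ has a real, nondegenerate minimum at $z=0$. The lowest modes are localized there, and Eq. (22) reduces to a harmonic oscillator:

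$$
\omega_j=\Omega(0)+(2j+1)\sqrt{\frac{\Omega''(0)\,\tilde P(0)}{4\omega_\perp n_1(0)}} . \tag{24}
$$

A kick excites only even $j$. The viscous damping of these modes is proportional to $\omega_z/\sqrt{V_0}$.

Thus the bending contribution to the decay is quadratic in the anharmonicity only in the regime of Eq. (23). For stronger anharmonicity, the signal first dephases at the linear rate (16), and the surviving modes decay at the square-root rate (24).

### C. Superfluid at zero temperature

In superfluid hydrodynamics at $T=0$, there is no shear stress and $\eta_1=0$. For $n\propto\mu^q$, Eqs. (17) and (22) give

$$
\omega_j=\Omega(0)+\frac{\omega_z^2\,\chi_j}{4(q+2)\,\omega_\perp}. \tag{25}
$$

Here $\chi_j$ are the eigenvalues of

$$
(1-\xi^2)u''-2(\ell+1)\xi u'+(\chi-c^2\xi^2)u=0, \tag{26}
$$

with regular solutions at $\xi=\pm1$, and

$$
\ell=q+1,\qquad c^2=4\,\frac{\omega_\perp^2}{\omega_z^2}\,\frac{\mu_0}{V_0}\,[1-(q+2)s]. \tag{27}
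$$

The functions $(1-\xi^2)^{\ell/2}u$ are spheroidal wave functions of order $\ell$. The parameter that controls the mixing is $c^2$, which can be large even when $\mu_0/V_0$ is small.

For $c=0$ we have $\chi_j=j(j+2q+3)$. In a harmonic trap with $q=1$, this gives $\omega^2-\omega_\perp^2=\omega_z^2,\ \frac73\omega_z^2,\ 4\omega_z^2$ for $j=1,2,3$. These values agree with the elongated limit of the exact frequencies in Eq. (9) of Ref. [11].

For large $c$, the standard expansion [20] gives, with $J=2j+1$,

$$
\chi_j=Jc-\ell-\frac{J^2+5}{8}-\frac{J(J^2+11-32\ell^2)}{64c}+O(c^{-2}). \tag{28}
$$

We apply this to the unitary gas with the parameters used in Refs. [2,5]: $N=6\times10^5$, $\omega_\perp/2\pi=1100$ Hz, $\omega_z/2\pi=26$ Hz, $V_0=19\ \mu$K, and $s=0$. With a Bertsch parameter of about $0.37$ [21], one has $\mu_0/V_0\simeq0.059$ and $c^2\simeq420$. Perturbation theory around the Kohn mode is therefore inapplicable. Equation (28) gives $\chi_0\simeq17.4$ and $\chi_2\simeq97$, so the two lowest lines excited by a kick are about $3.5$ Hz apart.

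Their strengths can be bounded without the eigenfunctions. The initial state $u=1$ has mean eigenvalue $c^2/8$ and variance $7c^4/320$. Let $d=c^2/8-\chi_0$, and let $p$ be the fraction of the strength outside the lowest line. The Cauchy–Schwarz inequality and the gap $\chi_2-\chi_0$ give, respectively, the lower and upper bounds

$$
\frac{d^2}{d^2+7c^4/320}\le p\le\frac{d}{\chi_2-\chi_0}.
$$

For the above parameters, $0.24\lesssim p\lesssim0.45$. The sloshing signal should therefore show a pronounced beat with a period of about $0.3$ s, even in a perfectly round trap without dissipation. Over a shorter observation time, this beat would look like damping.

The centroid lies below $\omega_\perp$ by the fraction $\mu_0/(4V_0)\simeq1.5\%$. This is the size of the recalibration of $\omega_\perp$ that Ref. [5] proposed in order to reconcile theory and data.

Finally, $\Delta$ and $c$ vanish when

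$$
\frac{\omega_{z,opt}^2}{\omega_z^2}=\frac1{q+2}. \tag{29}
$$

The required ratio is $2/7$ for the unitary gas and $1/3$ for a condensate. The divergence of the laser beam then lowers the frequency of the outer slices by just the amount needed to match the central ones. To first order in $1/V_0$, all the strength returns to a single line, for any atom number.

## VI. DAMPING INSIDE A SLICE

For a classical gas with $s=0$, the width (16) vanishes and the imaginary part of $\Omega$ gives the leading damping. We now bound it without truncating the moment hierarchy. In this section $U=0$.

Let

$$
\mathcal F=\partial_xW-x\,\overline{\partial_x^2W},
$$

which is orthogonal to $b$ and $b^*$. For a mode $b+\Psi^{(1)}$ of a uniform cylinder, with $\Psi^{(1)}$ orthogonal to $b$, Eq. (2) gives at first order

$$
\Psi^{(1)}=-i\epsilon K^{-1}\mathcal F+\tfrac{\epsilon}{4}\,\overline{\partial_x^2W}\,b^* .
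$$

We insert this into Eq. (12). The term with $b^*$ contributes only a real shift, so that at second order

$$
\gamma\equiv-\operatorname{Im}\Omega=\frac{\epsilon^2}{2n_1}\operatorname{Re}\langle\mathcal F|K^{-1}\mathcal F\rangle_z . \tag{30}
$$

We adapt the variational principle of transport theory [22] to this non-Hermitian problem. Let $Y=K^{-1}\mathcal F$, and let $\phi$ be any function with $\mathcal T_\perp\phi=i\phi$. Since $\mathcal T_\perp-i$ is anti-Hermitian,

$$
\langle\phi|\mathcal F\rangle_z=\langle\phi|(I+0^+)Y\rangle_z,\qquad \operatorname{Re}\langle\mathcal F|Y\rangle_z=\langle Y|(I+0^+)Y\rangle_z .
$$

The Cauchy–Schwarz inequality then gives, for every collision strength,

$$
\gamma\ge\frac{\epsilon^2}{2n_1}\,\frac{|\langle\phi|\mathcal F\rangle_z|^2}{\langle\phi|I\phi\rangle_z}. \tag{31}
$$

For a classical gas the bound can be evaluated in closed form. We measure lengths and momenta in thermal units, so that $\epsilon$ becomes $T/V_0$ and $\mathcal F=-x(r^2-4)/2$. With $b_y=y-ip_y$, choose

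$$
\phi=16\,b\,(|b|^2+|b_y|^2)+b^*(b^2+b_y^2)+10\,b\,p_z^2 .
$$

This satisfies $\mathcal T_\perp\phi=i\phi$. Only its part $17xr^2$ overlaps with $\mathcal F$, and a Gaussian average gives $\langle\phi|\mathcal F\rangle_z=-68\,n_1$.

For the denominator, write the momenta of a colliding pair as $\mathbf p\pm\mathbf k$. Because $\phi$ is cubic, the change of $\phi+\phi_1$ in a collision is exactly $H_{ij}(k_ik_j-k_i'k_j')$, where $H_{ij}=\partial^2\phi/\partial p_i\partial p_j$. The nonzero elements of this symmetric matrix are

$$
\begin{gathered}
H_{xx}=34x-102ip_x,\qquad H_{yy}=30x-34ip_x,\qquad H_{zz}=20x-20ip_x,\\
H_{xy}=2y-34ip_y,\qquad H_{xz}=-20ip_z .
\end{gathered}
$$

In the pair distribution, $x$, $y$ and the components of $\mathbf p$ are independent Gaussian variables of variance $1/2$, and they are independent of $\mathbf k$. By isotropy, $\langle\phi|I\phi\rangle_z$ is proportional to the mean squared norm of the traceless part of $H$. Summing the contributions of $x,y,p_x,p_y,p_z$, this mean is

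$$
\tfrac12\,(104+8+3848+2312+800)=3536 .
$$

For $\phi=p_xp_z$ the same quantity equals 2. We define the viscous relaxation time of the slice by $\langle p_xp_z|I\,p_xp_z\rangle_z=P_1/\tau(z)$. Then $\langle\phi|I\phi\rangle_z=1768\,n_1/\tau$, and Eq. (31) becomes

$$
\gamma(z)\ge\frac{17}{13}\left(\frac{T}{V_0}\right)^2\omega_\perp^2\,\tau(z). \tag{32}
$$

This bound on the second-order rate holds for any cross section and any $\omega_\perp\tau$. The second-order rate itself is meaningful when $\omega_\perp\tau\,T/V_0\ll1$.

At unitarity, the classical viscosity $15T^{3/2}/(32\sqrt\pi)$ [23] gives $1/\tau(0)=4\sqrt2\,E_F^3/(45\pi T^2)$, with $E_F=(3N\omega_\perp^2\omega_z)^{1/3}$. The bound therefore grows as $T^4$. For the parameters of Sec. V C at $T=1.2\,T_F$, it is $0.018\,\omega_\perp$ in the central slice. Using the trap average of $1/\tau$ instead gives the estimate $0.026\,\omega_\perp$. Reference [5] finds a decay by $1/e$ in about six periods at this temperature, which corresponds to a rate of about $0.027\,\omega_\perp$.

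## VII. CONCLUSIONS

We have obtained the sloshing signal of a normal Fermi gas in a weakly anharmonic, very elongated trap, with the mean field and the full collision term and without truncating the moments. In this limit the line shape is a thermodynamic quantity. Its width is of first order in the anharmonicity, whereas any finite moment expansion yields only undamped lines at that order.

The string equation connects this continuum to the single line found for weaker anharmonicity, and extends the description to the superfluid. For the Innsbruck parameters at $T=0$, it predicts that at least about a quarter of the strength lies outside the main line. Tuning the axial confinement according to Eq. (29) should remove this splitting and improve the sloshing mode as a frequency standard.

Two problems remain open. The string equation has been derived as a gradient expansion, and its convergence has not been proved. The damping inside a slice, which dominates at high temperature, has been bounded from below but not evaluated exactly.
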